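\documentclass{elsart}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Dynamical random multiplicative cascades with exact multiscaling in 2+1 and 3+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A causal cascade in one space dimension can be tuned so that its two-point correlators are pure power laws up to the integral length and trivial beyond it. We determine, for every infinitely divisible generator, the space dimensions $d$ in which this is possible. It can be done with a dissipation cutoff for $d=2$, only without one for $d=3$, and not for $d\geq4$. The temporal correlators can be made exact power laws as well. For $d\geq2$, three-point correlators scale up to the correlation length only in the log-normal case. On a smaller window, a second construction of finite range is exactly scale invariant in space and time, to all orders and in every dimension.
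\end{abstract}

\end{frontmatter}

Positive fields that are intermittent and correlated over a wide range of scales are met in rainfall, network traffic and finance. The best studied example is the energy dissipation $\varepsilon$ of fully developed turbulence \cite{FRI95}. Random multiplicative cascade models (RMCM) imitate such fields by multiplying independent weights between an integral length $L$ and a dissipation length $\eta$.

Schmiegel, Eggers and Greiner \cite{SEG01} made the RMCM causal and homogeneous in $1{+}1$ dimensions by integrating stable noise over a cone in the past. After tuning the wide end of the cone they found, for two points at distance $l$,
\begin{equation}
\label{goal}
 C_{n_1,n_2}(l)
 =\frac{\langle\varepsilon^{n_1}(x_1,t)\,\varepsilon^{n_2}(x_2,t)\rangle}
       {\langle\varepsilon^{n_1}\rangle\langle\varepsilon^{n_2}\rangle}
 =\begin{cases}(L/l)^{\tau[n_1,n_2]}&(\eta\leq l\leq L)\\ 1&(l\geq L)\,,\end{cases}
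\end{equation}
together with an approximate power law in time. They proposed the extension to more space dimensions as a next step. In one space dimension the theory has since been extended to three-point correlators \cite{SCH04}, to general infinitely divisible noise in space and time \cite{SBE05}, and to exact stochastic scale invariance of static cascades \cite{MUZ02,BAC03}.

In $d\geq2$ dimensions each known construction gives something up. The cones of Chainais \cite{CHA06} produce power laws only up to a bounded correction. The measures of Rhodes and Vargas \cite{RHO10} are exactly scale invariant, but they come from averaging a one-dimensional cascade over directions and have no finite correlation length. Robert and Vargas \cite{ROB10} proved that $\ln_+(L/|x|)=\max\{\ln(L/|x|),0\}$ is positive definite exactly for $d\leq3$. This gives (\ref{goal}) with $\eta=0$, but only for Gaussian noise. The recent dynamical model of Ruffenach and Chevillard \cite{RUF26} is also log-normal. To our knowledge, (\ref{goal}) has not been realised with non-Gaussian noise for any $d\geq2$.

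In this Letter we realise it in $2{+}1$ and $3{+}1$ dimensions for every generator, and we show that the construction is optimal in the dimension, in the cutoff and in the number of points.

We use the ansatz of \cite{SEG01}, enlarged by a label $\omega$ that plays the role of the scale variable in \cite{BAR02,MUZ02}:
\begin{equation}
\label{ansatz}
 \varepsilon(x,t)=\exp\left\{\int f_\omega(x-x',t-t')\,\gamma(dx'\,dt'\,d\omega)\right\},
 \qquad x\in\mathbb{R}^d .
\end{equation}
The measurable index functions $f_\omega$ take the values $0$ and $1$ and vanish for negative times. The generator $\gamma$ is an independently scattered, infinitely divisible random measure \cite{RAJ89} with control measure $dx'dt'\rho(d\omega)$. A set $E$ of measure $|E|$ satisfies $\langle e^{n\gamma(E)}\rangle=e^{|E|\tau(n)}$, with $\tau(1)=0$. Any non-deterministic generator is allowed, for instance a stable or a Poisson one. The orders $n_i$ are positive, with $\tau(\sum n_i)<\infty$. We consider isotropic models only.

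For a space-time point $P=(x,t)$, let $\mathcal{A}(P)$ be the set of $(x',t',\omega)$ with $f_\omega(x-x',t-t')=1$. A finite set $S$ of points has the overlap volume $V(S)=|\bigcap_{P\in S}\mathcal{A}(P)|$. Independence and inclusion-exclusion give
\begin{equation}
\label{moments}
 \ln\Big\langle\prod_i\varepsilon^{n_i}(P_i)\Big\rangle
 =\sum_{J\neq\emptyset}V(\{P_i\}_{i\in J})\,\tau[n_J]\,,
\end{equation}
where $\tau[n_J]=\sum_{I\subseteq J}(-1)^{|J|-|I|}\tau(\sum_{i\in I}n_i)$. In particular $\tau[n_1,n_2]=\tau(n_1{+}n_2)-\tau(n_1)-\tau(n_2)$, which is positive by strict convexity. Write $V(l)$ for two simultaneous points at distance $l$, and $V(0)$ for a single point. Then (\ref{goal}) is equivalent to
\begin{equation}
\label{log}
 V(l)=\ln_+(L/l)\qquad(l\geq\eta)\,.
\end{equation}
The logarithm must therefore be an overlap volume of sets, which asks for more than positive definiteness.

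The field (\ref{ansatz}) is defined pointwise when $V(0)<\infty$. We also admit $V(0)=\infty$, as is necessary for $\eta=0$. In that case the labels are split into a sequence of pieces of finite volume, and the first $N$ pieces define a field $\varepsilon_N$. The correlators are the limits of those of $\varepsilon_N$. They have the usual meaning \cite{KAH85}: at fixed time, $\varepsilon_N^n\,d^dx/\langle\varepsilon_N^n\rangle$ is a positive martingale. If (\ref{log}) holds for all $l>0$ and $\tau[n,n]<d$, it is bounded in mean square on bounded sets and converges to a non-trivial random measure. The mixed second moment of two such measures has density $C_{n_1,n_2}$.

Our results are as follows. They hold for every generator, every correlation time $T$ and every dynamical exponent $z>0$.
\begin{enumerate}
\item[(i)] For $d\leq2$ and $0<\eta<L$, there is a model obeying (\ref{goal}) with $V(0)<\ln(L/\eta)+3$.
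\item[(ii)] For $d=3$, there is a model obeying (\ref{goal}) for all $l>0$.
\item[(iii)] Both models are independent across distances $\geq L$ and across time lags $\geq T$. Their temporal correlators equal $(T/t)^{\tau[n_1,n_2]/z}$ for $t_\eta\leq t\leq T$, where $t_\eta\leq eT(\eta/L)^z$ in (i) and $t_\eta=0$ in (ii).
\item[(iv)] Suppose that (\ref{goal}) holds for some $\eta<L$, and that $V(l)\leq c\ln(L/l)+\mathrm{const}$ for $0<l\leq L$. Then $d\leq3$. If $d=3$, then $c\geq2/\pi$, and every $c>2/\pi$ can be achieved. In particular, $V(0)<\infty$ is impossible for $d\geq3$.
\item[(v)] For $d\geq2$ and non-Gaussian noise, no model obeying (\ref{goal}) with $\eta\leq L/3$ has three-point correlators that scale exactly up to $L$.
\item[(vi)] For every $d$ there is a model with finite correlation length and time that is exactly stochastically scale invariant under $(x,t)\to(\lambda x,\lambda^zt)$ on a smaller space-time window.
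\end{enumerate}

From now on $L=1$. All our constructions use eddies with a spatial shape $A_\omega$ and a lifetime $\theta_\omega$. Thus $f_\omega(x,t)=1$ if $x\in A_\omega$ and $0\leq t<\theta_\omega$, and we write $\rho(d\omega)=\nu(d\omega)/\theta_\omega$. If the times in $S=\{(x_i,t_i)\}$ span an interval of length $w_0$, then
\begin{equation}
\label{prism}
 V(S)=\int\nu(d\omega)\,\Big|\bigcap_i(A_\omega-x_i)\Big|\,\Big(1-\frac{w_0}{\theta_\omega}\Big)_+ .
\end{equation}
Equal-time statistics do not involve the lifetimes, so we choose the shapes first.

The direct analogue of the window function of \cite{SEG01} is a family of balls. In three dimensions, two balls of diameter $D$ at distance $l$ share the fraction $h(l/D)$ of their volume, where $h(u)=1-\frac32u+\frac12u^3$ for $u\leq1$ and $h(u)=0$ otherwise. Define
\begin{equation}
\label{Q}
 QB=l^2B''-l^3B'''=-l^4\,(B''/l)'\,.
\end{equation}
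Every $B\in C^3(0,1]$ with $B(1)=B'(1)=0$ satisfies
\begin{equation}
\label{balls}
 B(l)=\frac{B''(1)}{3}\,h(l)+\frac13\int_0^1h(l/D)\,QB(D)\,\frac{dD}{D}\,.
\end{equation}
Indeed, both sides vanish at $l=1$ with their first derivatives, and they have the same second derivative. Hence $B$ is the overlap volume of a family of balls of diameter at most $1$ whenever $B''(1)\geq0$ and $QB\geq0$. This is Gneiting's criterion \cite{GNE99}. Plane or line sections, with the position of the section as a further label, give the same function in lower dimensions.

The logarithm has $Q\ln(1/l)=3$, but its slope at $l=1$ is $-1$, whereas $h'(1)=0$. Balls cannot produce this kink. We shall produce it with thin shells, whose opposite sides correlate points at distance close to $1$.

Let $U(x)=1-4|x|^2$. Let $M(U,U')\geq0$ be symmetric, homogeneous of degree $-1$, and zero unless both arguments are positive. For a unit vector $\mathbf{e}$, consider
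\begin{equation}
\label{K}
 K(l)=\int_{\mathbb{R}^3}M\big(U(x-l\mathbf{e}/2),\,U(x+l\mathbf{e}/2)\big)\,d^3x\,.
\end{equation}
Write the two arguments as $X(1\pm y)/2$, with $X>0$ and $|y|<1$. In cylindrical coordinates about $\mathbf{e}$,
\[
 yX=8lx_\parallel\,,\qquad X=2(1-l^2)-8x_\parallel^2-8x_\perp^2\,,\qquad
 d^3x=\frac{\pi X}{64\,l}\,dX\,dy\,.
\]
The condition $x_\perp^2\geq0$ becomes $y^2X^2+8l^2X\leq16l^2(1-l^2)$, that is $X\leq4lK_y(l)$ with
\[
 K_y(l)=\frac{W-l}{y^2}\,,\qquad W=\sqrt{y^2+(1-y^2)l^2}\,.
\]
By homogeneity the integrand of (\ref{K}) is $(2/X)M(1{+}y,1{-}y)$. Integration over $X$ therefore leaves, for $0<l\leq1$,
\begin{equation}
\label{Kmu}
 K(l)=\int_0^1\mu(y)K_y(l)\,dy\,,\qquad \mu(y)=\frac{\pi}{4}\,M(1{+}y,1{-}y)\,.
\end{equation}
We have $K_y(1)=0$, $K_y'(1)=-1$ and $K_y''=(1-y^2)/W^3$. Since $W\geq l$, we may differentiate under the integral whenever $\mu$ is integrable. The substitution $u=y/W$ maps $[0,1]$ onto itself, with $du=l^2dy/W^3$ and $1-u^2=(1-y^2)l^2/W^2$. It gives
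\begin{equation}
\label{QK}
 QK(l)=\int_0^1(1-y^2)\,\mu(y)\,(4-3u^2)\,du\,.
\end{equation}
Suppose now that
\begin{equation}
\label{cond}
 \int_0^1\mu(y)\,dy=1\,,\qquad (1-y^2)\,\mu(y)\leq\kappa<1\,.
\end{equation}
Because $\int_0^1(4-3u^2)\,du=3$, the remainder $B_0(l)=\ln(1/l)-K(l)$ obeys
\begin{equation}
\label{B0}
 B_0(1)=B_0'(1)=0\,,\quad 1-\kappa\leq B_0''(1)\leq1\,,\quad 3(1-\kappa)\leq QB_0\leq3\,.
\end{equation}
By (\ref{balls}), it can be supplied by balls. It remains to find shapes that supply $K$.

In the plane, take the rings $A_s=\{0<U<s\}$, $s>0$, with weight $c_2s^{-3/2}ds$. Their overlap volume is the integral of $2c_2/\sqrt{\max(U,U')}$ over the part of the plane where both $U$ and $U'$ are positive. This has the form (\ref{K}) with
\[
 M(U,U')=\frac{4c_2}{\pi}\,\frac{\sqrt{U-U'}}{U\sqrt{U'}}\qquad(U\geq U'>0)\,.
\]
To see this, integrate out the third coordinate with $2x_3=\sqrt{U'}\sin\vartheta$:
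\[
 \int M(U-4x_3^2,\,U'-4x_3^2)\,dx_3
 =\frac{2c_2}{\pi}\int_{-\pi/2}^{\pi/2}\frac{\sqrt{U-U'}\;d\vartheta}{U-U'\sin^2\vartheta}
 =\frac{2c_2}{\sqrt U}\,.
\]
Thus $\mu(y)=c_2\sqrt{2y}\,/[(1+y)\sqrt{1-y}\,]$, whose integral is $c_2\pi(\sqrt2-1)$. The choice $c_2=(\sqrt2+1)/\pi$ normalises it, and
\[
 (1-y^2)\mu(y)=c_2\sqrt{2y(1-y)}\leq c_2/\sqrt2<0.55\,.
\]
So (\ref{cond}) holds, and the rings together with plane sections of the balls for $B_0$ give $V(l)=\ln_+(1/l)$. Discarding all balls with $D<\eta$ has no effect for $l\geq\eta$. The rings have area $\frac\pi4\min(s,1)$ and contribute $c_2\pi=\sqrt2+1$ to $V(0)$. The remaining balls contribute at most $\frac13+\ln(1/\eta)$, by (\ref{balls}) and (\ref{B0}). This proves (i) for $d=2$, and restriction to a line covers $d=1$.

In three dimensions the same idea fails. Solid shells $\{0<U<s\}$ with weight proportional to $s^{-2}ds$ lead to $\mu(y)=1/[(1+y)\ln2]$, which violates (\ref{cond}) near $y=0$. Shells with a graded density do better. Fix $\frac12<b\leq1$ and put
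\begin{equation}
\label{profile}
 \phi_s(U)=(1+U/s)^{-b}\qquad(U>0)\,,
\end{equation}
with $\phi_s=0$ elsewhere and with weight $c_3s^{-2}ds$ for $s>0$. Let $\langle\cdot\rangle_\xi$ denote the average over $\xi\in(-1,1)$ with density proportional to $(1-\xi^2)^{b-1}$. The Feynman parametrisation
\[
 (s+U)^{-b}(s+U')^{-b}=\big\langle(s+U_\xi)^{-2b}\big\rangle_\xi\,,\qquad
 U_\xi=\tfrac12(1+\xi)U+\tfrac12(1-\xi)U'\,,
\]
gives
\[
 M(U,U')=c_3\int_0^\infty\phi_s(U)\phi_s(U')\,\frac{ds}{s^2}
 =\frac{c_3}{2b-1}\,\big\langle U_\xi^{-1}\big\rangle_\xi\,.
\]
With $c_3=4(2b-1)\kappa/\pi$, the normalised density is
\begin{equation}
\label{mu3}
 \mu(y)=\kappa\,\Big\langle\frac{1}{1-\xi^2y^2}\Big\rangle_\xi\,,\qquad
 \frac1\kappa=\Big\langle\frac{\operatorname{artanh}\xi}{\xi}\Big\rangle_\xi>1\,.
\end{equation}
Condition (\ref{cond}) holds because $1-y^2\leq1-\xi^2y^2$. For $b=1$ we get $\kappa=8/\pi^2$. As $b\downarrow\frac12$, dominated convergence gives $1/\kappa\to\int_0^1(1-y^2)^{-1/2}dy$, so that $\kappa\to2/\pi$.

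The profiles (\ref{profile}) are not index functions, and weighting non-Gaussian noise by them would change the dependence of the exponents on $n_1$ and $n_2$. We turn them into sets by perforation, using a random mosaic of the kind familiar in geostatistics \cite{LAN02}. Take a cubic lattice with cells of diameter $a$, uniformly shifted and rotated. Give each cell an independent number $\chi$, uniform in $(0,1)$, and define the shape
\begin{equation}
\label{porous}
 A=\big\{x:\ \chi(\text{cell of }x)<\phi_s(U(x))\big\}\,.
\end{equation}
The lattice and the numbers $\chi$ are part of the label $\omega$. Let $p(l)$ be the probability that two points at distance $l$ lie in the same cell. If their profile values are $\phi$ and $\phi'$, both belong to $A$ with probability
\begin{equation}
\label{both}
 \phi\phi'+p(l)\,\big[\min(\phi,\phi')-\phi\phi'\big]\,.
\end{equation}
The first term reproduces $K$. The second is an error of the same sign for all shells. We make it harmless by spreading the cell diameters over a very wide range of very small scales, so that it can be subtracted from the balls.

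Split the shells into the classes $I_0=[1,\infty)$ and $I_j=[2^{-j},2^{1-j})$, $j\geq1$, according to the value of $s$. Within class $j$, draw $a$ from a common law, and let $p_j$ be the resulting same-cell probability. Since $\phi_s(U)$ decreases for $U>0$, the error of class $j$ is $p_j(l)E_j(l)$, where
\begin{align*}
 E_j(l)&=2\int_{|x|<1/2,\;x\cdot\mathbf{e}>l/2}G_j\big(U(x-l\mathbf{e}),U(x)\big)\,d^3x\,,\\
 G_j(U,U')&=c_3\int_{I_j}(1+U/s)^{-b}\,\big[1-(1+U'/s)^{-b}\big]\,\frac{ds}{s^2}\,.
\end{align*}
The function $G_j$ is smooth for $U,U'>-2^{-j}$. In the variables $x_\parallel\in(l/2,1/2)$ and $x_\perp^2\in(0,1/4-x_\parallel^2)$, the integrand and the limits of integration are smooth. Hence $E_j$ is smooth on the closed interval $[0,1]$.

Let $q(u)$ be the same-cell probability for a fixed diameter $a$ and distance $ua$. Then $0\leq q\leq1$, and $q(u)=0$ for $u>1$. Fix a smooth probability density $\psi$ supported in $[-2,-1]$, and let $(\ln a)/\Lambda_j$ have density $\psi$, with $\Lambda_j\geq1$. Then
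\begin{equation}
\label{pj}
 p_j(l)=\int q(e^u)\,\psi\Big(\frac{\ln l-u}{\Lambda_j}\Big)\frac{du}{\Lambda_j}\,.
\end{equation}
This function is smooth, vanishes for $l>e^{-\Lambda_j}$, and satisfies
\[
 |(l\partial_l)^kp_j|\leq\Lambda_j^{-k}\int|\psi^{(k)}|\,.
\]
The operator $Q=-(l\partial_l)^3+4(l\partial_l)^2-3\,l\partial_l$ has no term of order zero. In each term of $Q(p_jE_j)$, at least one $l\partial_l$ therefore acts on $p_j$ or on $E_j$. The first case gives a factor $O(1/\Lambda_j)$, and the second a factor $O(l)=O(e^{-\Lambda_j})$. Consequently $\sup_l|Q(p_jE_j)|\leq C_j/\Lambda_j$, with $C_j$ independent of $\Lambda_j$.

Fix $0<\delta<1-\kappa$ and choose $\Lambda_j\geq j+1$ so large that $C_j/\Lambda_j\leq3\delta\,2^{-j-1}$. The total error $R=\sum_jp_jE_j$ is a locally finite sum on $(0,1]$. It vanishes near $l=1$ and has $|QR|\leq3\delta$. By (\ref{B0}), the function $B=B_0-R$ satisfies
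\begin{equation}
\label{B}
 B(1)=B'(1)=0\,,\qquad B''(1)>0\,,\qquad 3(1-\kappa-\delta)\leq QB\leq3(1+\delta)\,.
\end{equation}
It is thus the overlap volume of a family of balls. The perforated shells (\ref{porous}) and these balls together give
\begin{equation}
\label{done}
 V(l)=K(l)+R(l)+B(l)=\ln(1/l)\qquad(0<l\leq1)\,.
\end{equation}
Every shape fits into a ball of diameter $1$, so $V(l)=0$ for $l\geq1$. Each class of shells and each octave of balls has finite volume, and the family is rotation invariant. This proves (ii).

We now choose the lifetimes. Arrange the pieces of finite volume in a sequence, with volumes $v_1,v_2,\ldots$. Give each eddy of the $j$th piece an additional label $v$, uniform between $v_1+\dots+v_{j-1}$ and $v_1+\dots+v_j$. Under the measure $|A_\omega|\nu(d\omega)$, the label $v$ is then distributed as Lebesgue measure on $(0,V(0))$. Set
\begin{equation}
\label{life}
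 \theta(v)=T\min\big(1,e^{1-zv}\big)\,,\qquad t_\eta=\theta(V(0))\,.
\end{equation}
For two points at the same position with time lag $t_\eta\leq t\leq T$, Eq.\ (\ref{prism}) becomes
\begin{equation}
\label{time}
 \int_0^\infty\Big(1-\frac{t}{\theta(v)}\Big)_+dv
 =\frac1z\left[1-\frac tT+\int_t^T\Big(1-\frac t\theta\Big)\frac{d\theta}{\theta}\right]
 =\frac1z\ln\frac Tt\,.
\end{equation}
The bounds on $t_\eta$ follow from $V(0)\geq V(\eta)=\ln(1/\eta)$. No eddy is wider than $1$ or lives longer than $T$, so regions separated by these amounts use disjoint parts of the noise. This proves (iii). The case $z=1$ gives equal spatial and temporal exponents, as in \cite{SEG01}.

We turn to the obstructions, which apply to arbitrary index functions in (\ref{ansatz}). Schoenberg \cite{SCH38} showed that a continuous isotropic positive definite function in three dimensions cannot have a kink away from the origin. Statement (iv) measures how singular the function must be at the origin if it does have one. By restriction to a subspace it suffices to treat $d=3$ and $d=4$.

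Under the hypothesis of (iv), $V(|x|)$ is integrable. It is also positive definite, since $\iint\varphi(x)\varphi(x')V(|x-x'|)$ is the integral of the square of $\int\varphi(x)1_{\mathcal{A}(x,t)}\,d^dx$. Its Fourier transform $\widehat V$ is therefore non-negative. For $\operatorname{Re}\zeta>0$, the Fourier formula for the Poisson kernel gives
\begin{equation}
\label{F}
 F(\zeta):=\int_0^1\frac{\zeta\,l^{d-1}\,V(l)}{(\zeta^2+l^2)^{(d+1)/2}}\,dl
 =C_d\int\widehat V(k)\,e^{-\zeta|k|}\,d^dk\,,\qquad C_d>0\,.
\end{equation}
Let $\sigma\downarrow0$. The substitution $l=\sigma u$ shows that $F(\sigma)=O(\ln(1/\sigma))$. For $d=3$, since $\int_0^\infty u^2(1+u^2)^{-2}du=\pi/4$, it shows more precisely that
\begin{equation}
\label{F0}
 F(\sigma)\leq\frac{\pi c}{4}\ln\frac1\sigma+O(1)\,.
\end{equation}
For integers $|j|\geq2$, $F(\sigma-ij)$ stays bounded. For $\zeta=\sigma-i$, only a neighbourhood of $l=1$ can give an unbounded contribution. There, with $r=1-l$, we have $V=r+O(r^2)$ and $\zeta^2+l^2=-(2-r+i\sigma)(r+i\sigma)$.

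For $d=4$ the integrand is, up to a constant phase, $2^{-5/2}\,r\,(r+i\sigma)^{-5/2}[1+O(r+\sigma)]$. The error term has a bounded integral, and $\int_0^\infty r(r+i\sigma)^{-5/2}dr=\frac43(i\sigma)^{-1/2}$. So $|F(\sigma-i)|$ grows like $\sigma^{-1/2}$. This contradicts the inequality $|F(\sigma-i)|\leq F(\sigma)$, which follows from (\ref{F}).

For $d=3$ the integrand is $-\frac i4\,r\,(r+i\sigma)^{-2}[1+O(r+\sigma)]$, so that $F(\sigma-i)=-\frac i4\ln(1/\sigma)+O(1)$. Insert the non-negative Fej\'er kernel $\sum_{|j|<N}(1-|j|/N)\,e^{ij(|k|-\pi/2)}$ into the Fourier integral in (\ref{F}). Together with (\ref{F0}) this yields
\begin{align*}
 0&\leq\sum_{|j|<N}\Big(1-\frac{|j|}{N}\Big)(-i)^jF(\sigma-ij)\\
  &\leq\left[\frac{\pi c}{4}-\frac12\Big(1-\frac1N\Big)\right]\ln\frac1\sigma+O(1)\,.
\end{align*}
Letting $\sigma\to0$ and then $N\to\infty$ gives $c\geq2/\pi$.

To see that this constant is sharp, remove the balls with $D<\eta$ from the model (\ref{done}). Nothing changes for $l\geq\eta$. For $l<\eta$, Eqs.\ (\ref{balls}) and (\ref{B}) and the bound $h(u)\geq1-\frac32u$ give
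\[
 V(l)\leq\ln\frac1l-(1-\kappa-\delta)\Big(\ln\frac\eta l-\frac32\Big)
 =(\kappa+\delta)\ln\frac1l+\mathrm{const}\,.
\]
By taking $b$ close to $\frac12$ and $\delta$ small, we bring $\kappa+\delta$ arbitrarily close to $2/\pi$. This completes the proof of (iv).

In one dimension the tuning that gives (\ref{goal}) also makes the three-point correlators scale exactly \cite{SCH04}. For the normalised equal-time correlator of a triangle $S$, this means
\begin{equation}
\label{three}
 C_{n_1,n_2,n_3}(\lambda S)
 =\lambda^{-\tau(n_1+n_2+n_3)+\tau(n_1)+\tau(n_2)+\tau(n_3)}\,C_{n_1,n_2,n_3}(S)\,.
\end{equation}
Let $d\geq2$ and assume (\ref{goal}) with $\eta\leq1/3$. We show that, for non-Gaussian noise, (\ref{three}) cannot hold for all right isosceles triangles $S$ of hypotenuse $1$ and all $\frac12\leq\lambda\leq1$.

Suppose that it does. Some $\tau[n_1,n_2,n_3]$ is non-zero, because otherwise $\tau'''=0$ and the noise is Gaussian. All sides of $\lambda S$ exceed $\eta$, so (\ref{moments}), (\ref{log}) and (\ref{three}) imply $V(\lambda S)=V(S)+\ln(1/\lambda)$. Since $V(S)\leq V(1)=0$, the volume $V(\lambda S)$ equals the overlap $\ln(1/\lambda)$ of the two ends of the hypotenuse. Up to a null set, any noise shared by these two ends is therefore shared by the apex too.

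Now work in a plane and put $m=1/\sqrt8$. Noise shared by $(-m,0)$ and $(m,0)$ also influences $(0,m)$ and $(0,-m)$, by the case $\lambda=1/\sqrt2$. By the case $\lambda=\frac12$, it then influences $(m,m)$ and $(-m,-m)$. These last two points are at distance $1$. Hence $\frac12\ln2=V(2m)\leq V(1)=0$, a contradiction, and (v) follows. For Gaussian noise only single points and pairs contribute to (\ref{moments}), so the model (ii) scales at all orders.

Scaling at all orders is recovered for every generator if the scaling window may end before the correlations do. Measure lengths and times in units of this window. Take cubes of side $D$ and lifetime $\theta=D^z$, with uniformly distributed orientation $O$ and weight $D^{-d}\beta(dD)\,dO$. If $w_1,\ldots,w_d$ are the widths of $S$ along the axes of the cube, (\ref{prism}) reads
\begin{equation}
\label{cubes}
 V(S)=\int dO\int\Phi(S,D)\,\beta(dD)\,,\qquad
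 \Phi=\Big(1-\frac{w_0}{D^z}\Big)_+\prod_{i=1}^d\Big(1-\frac{w_i}{D}\Big)_+ .
\end{equation}
Let $\beta$ be $dD/D$ on $(\eta,1)$, plus a finite sum $\beta_1$ of positive point masses in $[1,\infty)$ such that
\begin{equation}
\label{quad}
 \int D^{-\alpha}\,\beta_1(dD)=\int_1^\infty D^{-\alpha}\,\frac{dD}{D}\,,
 \qquad \alpha\in\{1,\ldots,d\}\cup\{z,\ldots,z+d\}\,.
\end{equation}
Such a measure exists. Let $\alpha_0$ be the smallest exponent, and consider the bounded vector $(D^{\alpha_0-\alpha})_\alpha$ under the probability measure $\alpha_0D^{-\alpha_0-1}dD$ on $[1,\infty)$. Its mean is a finite convex combination of its values \cite{RIC57}, say at points $D_i$ with weights $\pi_i$. The masses $\pi_iD_i^{\alpha_0}/\alpha_0$ at $D_i$ then solve (\ref{quad}). For $d=3$ and $z=1$, Gauss quadrature gives just two sizes, $D=3\pm\sqrt3$, each with mass $D/2$. These point masses generalise the large-scale tuning of \cite{SEG01,MUZ02}. They keep sizes and lifetimes bounded, so the correlation length and time are finite.

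Suppose $S$ has spatial diameter and duration at most $1$. For $D\geq1$, $\Phi-1$ is a linear combination of the powers in (\ref{quad}). Writing $|\beta_1|$ for the total mass and displaying the cutoff, we obtain
\[
 V_\eta(S)=|\beta_1|+\int dO\left[\int_\eta^1\Phi\,\frac{dD}{D}
 +\int_1^\infty(\Phi-1)\,\frac{dD}{D}\right].
\]
For $0<\lambda\leq1$, let $S_\lambda$ be the image of $S$ under $(x,t)\to(\lambda x,\lambda^zt)$. Since $\Phi(S_\lambda,D)=\Phi(S,D/\lambda)$, a change of variable gives $V_{\lambda\eta}(S_\lambda)=V_\eta(S)+\ln(1/\lambda)$. This holds for every non-empty subset of $S$ as well. Now use (\ref{moments}) with imaginary orders, together with $\sum_{J\neq\emptyset}\tau[n_J]=\tau(\sum_in_i)$. The result is an identity of all finite-dimensional distributions on the window,
\begin{equation}
\label{exact}
 \varepsilon_{\lambda\eta}(\lambda x,\lambda^zt)\ \stackrel{\mathrm{law}}{=}\
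 e^{\Omega_\lambda}\,\varepsilon_\eta(x,t)\,,\qquad
 \langle e^{n\Omega_\lambda}\rangle=\lambda^{-\tau(n)}\,,
\end{equation}
with $\Omega_\lambda$ independent of the field. This proves (vi). It adds causality, a dynamical exponent and a finite range to the exact scale invariance of \cite{RHO10}.

The dynamical RMCM thus keeps its exact two-point multiscaling up to the physical dimension $3{+}1$, for every generator, and no further. Within the class (\ref{ansatz}), and for $d\geq2$, a non-Gaussian cascade can scale up to its correlation length at the two-point level, or at all orders on a smaller window, but not at all orders up to that length. For the models (i) and (ii) we claim exact scaling only at purely spatial or purely temporal separations. In (ii) the perforations also enter the higher-order correlators, so coarse-grained moments beyond the second need not have the exponents $\tau(n)$. We leave open whether a non-Gaussian model in three dimensions can satisfy (\ref{goal}) and retain these exponents asymptotically. Vector-valued fields and a comparison with turbulence data are further natural steps.

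\end{document}
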